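\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{cite}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bv}[1]{\mathbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Sharp Thresholds and Estimates for the Orbital Stability of Elliptic Solutions to the Sine-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which elliptic solutions to the sine-Gordon equation are orbitally stable in the energy space, for perturbations of any given multiple of their period. For superluminal waves the answer depends on one interval, whose endpoints are explicit elliptic integrals. The same interval gives the exact number of unstable eigenvalues. Inside the stability regions, a perturbation of size $\delta$ remains of size $O(\delta)$ for all time. The regions have two kinds of boundary, both spectrally stable. On the first, the waves are orbitally stable and the optimal bound is $O(\delta^{1/2})$. On the second, they are nonlinearly unstable, as we show by constructing homoclinic solutions with algebraic decay.
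\end{abstract}

\section{Introduction}

We study real solutions of the sine-Gordon equation
\beq u_{tt}-u_{xx}+\sin u=0, \label{SG}\eeq
a model for long Josephson junctions, coupled pendula and dislocations \cite{Barone}. A traveling wave $u=f(z)$, $z=x-ct$, satisfies
\beq (c^2-1)f''+\sin f=0,\qquad \tfrac12(c^2-1)f'^2+1-\cos f=E, \label{pend}\eeq
for a constant $E$. We assume $c^2\neq1$ and, after a reflection, $c\ge0$. The wave is subluminal if $c<1$ and superluminal if $c>1$. It is librational if $0<E<2$. It is rotational if $E<0$, $c<1$, or if $E>2$, $c>1$. These four families are the elliptic solutions.

Their stability was first considered by Scott \cite{Scott}. Jones, Marangell, Miller and Plaza \cite{JMMP} proved that only the subluminal rotational waves are spectrally stable with respect to all bounded perturbations. Deconinck, McGill and Segal \cite{DMS} described the spectrum using the Lax pair. They also examined subharmonic perturbations, whose period is $P$ times that of $\cos f$, and gave sufficient conditions for superluminal waves to be spectrally stable in this class. Related spectral results are in \cite{MM,CM}. Angulo Pava and Plaza \cite{AP} proved co-periodic orbital stability of the subluminal rotational waves. We know of no nonlinear stability theorem for superluminal waves. The energy-momentum method does not apply to them, since its Hessian has infinitely many directions of each sign.

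For other integrable equations, subharmonic orbital stability has been obtained from higher conserved quantities, at the price of extra regularity. This was done for the focusing NLS equation in \cite{DU}, for the sinh-Gordon equation in \cite{SD}, and for the focusing mKdV equation in \cite{LS}. The result of \cite{DU} excludes the boundaries of the stability regions. Exact spectral criteria for the derivative NLS equation appeared recently in \cite{LTY}.

We solve the nonlinear subharmonic problem for (\ref{SG}) in the energy space, boundaries included. To each superluminal wave we attach explicit numbers $\alpha<\beta$, and we set $\Lambda=(2\pi/P)\mathbb Z$. The main result, Theorem~\ref{main}, contains the following statements.
\begin{itemize}
\item A superluminal librational wave is orbitally stable if and only if $(\alpha,\beta)\cap\Lambda=\emptyset$. This is also the condition for spectral stability.
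\item A superluminal rotational wave is orbitally stable if and only if $[\alpha,\beta)\cap\Lambda=\emptyset$. For every $P$, infinitely many curves of waves with $\alpha\in\Lambda$ are spectrally stable but orbitally unstable.
\item For a stable wave, a perturbation of size $\delta$ stays $O(\delta)$ if $\beta\notin\Lambda$, and $O(\delta^{1/2})$ if $\beta\in\Lambda$. Both exponents are optimal.
\end{itemize}

In Sections~\ref{secell} and \ref{seclin} we set up the problem and define $\alpha$ and $\beta$. In Section~\ref{seccount} we count the unstable eigenvalues. Sections~\ref{seclax} and \ref{secsq} concern the monodromy matrix of the Lax pair. We use it in Section~\ref{secstab} to prove the stability estimates, and in Section~\ref{secinst} we prove instability and complete the classification. The role of non-real multiple points of the Lax spectrum, and the use of B\"acklund transformations to produce homoclinic orbits, go back to Ercolani, Forest and McLaughlin \cite{EFM}. Our compactness argument is a quantitative relative of one used by Kappeler and Topalov \cite{KT} for focusing NLS potentials with simple spectrum.

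\section{Elliptic solutions}\label{secell}

Let
\[ s=\sgn(c^2-1),\qquad g=\sqrt{|c^2-1|},\qquad y=z/g,\qquad a=\tfrac12\left(s(E-1)-1\right). \]
Rotational waves have $a>0$ and librational waves have $-1<a<0$. By (\ref{pend}),
\beq q:=\tfrac14g^2f'^2=a+\tfrac12+\tfrac s2\cos f. \label{qdef}\eeq
Let $\ell$ be the period of $q$ as a function of $y$, and let $b=\langle q\rangle$ be its average. Then $\max(0,a)<b<a+1$. Up to translation, the solutions are as follows \cite[Section 2]{DMS}:
\begin{align*}
\text{rotational:}&& k^2&=\frac1{a+1},& s\cos f&=1-2\,\sn^2(y/k,k),& \ell&=2k\cK,& b&=\frac{\cE}{k^2\cK},\\
\text{librational:}&& k^2&=a+1,& s\cos f&=1-2k^2\sn^2(y,k),& \ell&=2\cK,& b&=\frac{\cE}{\cK}-k'^2.
\end{align*}
Here $\cK$ and $\cE$ are the complete elliptic integrals of modulus $k$, and $k'=\sqrt{1-k^2}$. The period of $\cos f$ in $z$ is $T=g\ell$. A rotational wave satisfies $f(z+T)=f(z)\pm2\pi$, and a librational wave has period $2T$.

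For rotational waves, $q=k^{-2}\dn^2(y/k,k)$ takes values in $[a,a+1]$, and $q(y)q(y+\ell/2)=a(a+1)$. Thus $b$ is also the average of $\frac12(q+a(a+1)/q)$, so that
\beq \sqrt{a(a+1)}<b<a+\tfrac12. \label{bineq}\eeq
For these waves we define
\[ c_*=\frac{b}{\sqrt{a(a+1)}}=\frac{\cE}{k'\cK}>1 . \]
This is the speed at which the spectrum changes shape in \cite[Section 8.3]{DMS}.

\section{The stability problem}\label{seclin}

Fix an integer $P\ge1$, and let $L=PT$ and $\cH=H^1(\mathbb R/L\mathbb Z)\times L^2(\mathbb R/L\mathbb Z)$. We write $U=(u,v)$ with $v=u_t$, and $\Phi=(f,-cf')$. For the nonlinear problem $f$ must be $L$-periodic modulo $2\pi$, so $P$ must be even if $f$ is librational. Since $\sin u$ is globally Lipschitz, (\ref{SG}) defines a global flow on $\Phi+\cH$, which is Lipschitz on bounded time intervals. It conserves
\[ H(U)=\int_0^L\left(\tfrac12v^2+\tfrac12u_x^2+1-\cos u\right)dx. \]
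Let
\[ d(U)=\min_{x_0\in\mathbb R}\|U-\Phi(\cdot+x_0)\|_{\cH}. \]
The wave is \emph{orbitally stable} if for each $\epsilon>0$ there is a $\delta>0$ such that $d(U(0))<\delta$ implies $d(U(t))<\epsilon$ for all $t\geq0$.

In the moving frame, the linearization about $\Phi$ is the operator
\[ \cL(w_1,w_2)=\left(cw_1'+w_2,\;w_1''-w_1\cos f+cw_2'\right) \]
on $\cH$. It is defined for every $P$ and has compact resolvent. The wave is \emph{spectrally stable} if no eigenvalue has positive real part. The eigenvalues are those $\lambda$ for which
\beq (c^2-1)W''-2c\lambda W'+(\lambda^2+\cos f)W=0 \label{eig}\eeq
has a nonzero $L$-periodic solution. Scott's substitution \cite{Scott,JMMP}
\beq \lambda=ig\omega,\qquad W=e^{isc\omega y}\psi(y) \label{scott}\eeq
turns (\ref{eig}) into the one-gap Lam\'e equation
\beq -\psi_{yy}-(s\cos f)\psi=\nu\psi,\qquad \nu=\omega^2. \label{lame}\eeq

We use the following classical facts about (\ref{lame}); see \cite[Chapter 23]{WW} and \cite{MW}. Let $\mathcal M(\nu)$ be its monodromy matrix over the period $\ell$. For real $\nu$, we have $|\tr\mathcal M|\le2$ exactly on
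\[ \Sigma=[\min(0,a),\max(0,a)]\cup[a+1,\infty). \]
The product of the two Bloch solutions is proportional to $\nu-q$, and on $\Sigma$ we have $\tr\mathcal M=2\cos\kappa$, where
\beq \kappa(\nu)=\frac\ell2\int_{\Sigma\cap(-\infty,\nu]}\frac{|\tau-b|\,d\tau}{\sqrt{\tau(\tau-a)(\tau-a-1)}}. \label{kappa}\eeq
At both ends of the gap $\kappa=\pi$, and $\kappa=\ell\sqrt\nu+O(\nu^{-1/2})$ as $\nu\to\infty$.

By (\ref{scott}), $ig\omega$ is an eigenvalue if and only if $\omega$ is a zero of the even entire function
\beq D(\omega)=\tfrac12\tr\left(\mathcal M(\omega^2)^P\right)-\cos(Pc\ell\omega). \label{Ddef}\eeq
Up to a nonvanishing factor, $D$ is the periodic Evans function (compare \cite{CM}). Hence the order of a zero is the algebraic multiplicity of the eigenvalue \cite{Gardner}. A real zero of $D$ satisfies $\omega^2\in\Sigma$.

For $\omega\ge0$ with $\omega^2\in\Sigma$, define
\[ \theta(\omega)=c\ell\omega-\kappa(\omega^2),\qquad \tilde\theta(\omega)=c\ell\omega+\kappa(\omega^2). \]
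Inside the bands, (\ref{kappa}) shows that $\tilde\theta'>0$ and that $\theta'(\omega)$ is a positive smooth multiple of $\Pi(\omega^2)$, where
\beq \Pi(\nu)=c^2(\nu-a)(\nu-a-1)-(\nu-b)^2. \label{Pi}\eeq
Let $c>1$. Then $\Pi$ has simple roots $\nu_-<a$ and $\nu_+>a+1$. For rotational waves, $\nu_-$ has the sign of $c-c_*$. We define
\beq
\alpha=\begin{cases}
-\pi,&\text{librational},\\
0,&\text{rotational},\ c\le c_*,\\
\theta(\sqrt{\nu_-}),&\text{rotational},\ c>c_*,
\end{cases}
\qquad\qquad \beta=\theta(\sqrt{\nu_+}). \label{ab}
\eeq
In all cases, $\alpha$ is the maximum of $\theta$ below the gap and $\beta$ is its minimum above the gap. For librational waves, the only point below the gap is $\omega=0$.

\section{Floquet theory and the number of unstable eigenvalues}\label{seccount}

For every $P$, the subluminal rotational waves are spectrally stable \cite{JMMP} and the subluminal librational waves are spectrally unstable \cite[Theorem 9.2]{DMS}. The second fact also follows from (\ref{Ddef}): $D(i\tau)<0$ for some $\tau\in(0,\sqrt{-a})$, while $D(i\tau)\to+\infty$ as $\tau\to\infty$.

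For superluminal waves we prove an exact count. It sharpens the sufficient conditions of \cite[Theorems 9.3 and 9.4]{DMS}, and its proof needs no information on the shape of the spectrum.

\begin{thm}\label{count}
Let $c>1$ and $P\ge1$. Then $\alpha<\beta$, and the number of eigenvalues of $\cL$ with positive real part, counted with multiplicity, is
\[ 2\,\#\big((\alpha,\beta)\cap\Lambda\big)+\iota . \]
Here $\iota=1$ if $f$ is rotational with $c<c_*$, and $\iota=0$ otherwise.
\end{thm}

\begin{proof}
We count all zeros of $D$ in a large disk and subtract the real ones. The standard asymptotics of the Hill discriminant give $D=D_0+O(|\omega|^{-1}e^{P\ell|\mathrm{Im}\,\omega|})$, where
\[ D_0(\omega)=2\sin\frac{P\ell(c+1)\omega}{2}\,\sin\frac{P\ell(c-1)\omega}{2}. \]
Take $r$ large and at least a fixed distance from the zeros of $D_0$. Then $|D_0|\ge C^{-1}e^{Pc\ell|\mathrm{Im}\,\omega|}$ on $|\omega|=r$. By Rouch\'e's theorem, $D$ has $2+2m_++2m_-$ zeros in $|\omega|<r$, where $m_\pm=\lfloor P\ell(c\pm1)r/2\pi\rfloor$.

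On the bands,
\[ D=2\sin(P\theta/2)\sin(P\tilde\theta/2). \]
The positive zeros are therefore the solutions of $\theta\in\Lambda$ and of $\tilde\theta-2\pi\in\Lambda$, with multiplicity. At a positive band edge, $\theta=\tilde\theta-2\pi$. If this value is in $\Lambda$, both sines vanish like a square root and the zero of $D$ is simple, so we count it once. Put $j_\alpha=\lfloor P\alpha/2\pi\rfloor$ and $j_\beta=\lceil P\beta/2\pi\rceil$.

On $[\sqrt{a+1},r]$, the function $\theta$ decreases to its nondegenerate minimum $\beta$ and then increases. The increasing part covers $[\beta,\theta(r)]$. The decreasing part and $\tilde\theta-2\pi$ together cover $[\beta,\tilde\theta(r)-2\pi]$ once. By the asymptotics of $\kappa$, the number of zeros in $[\sqrt{a+1},r]$ is $m_++m_--P-2j_\beta+2$.

Let $n_0$ be the order of $D$ at $0$, and let $n_1$ be the number of zeros in $(0,\sqrt{a+1})$. Since $D$ is real and even, the number of unstable eigenvalues is
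\beq P+2j_\beta-1-\tfrac12n_0-n_1. \label{cnt}\eeq
There are three cases.
\begin{enumerate}
\item \emph{Rotational, $c>c_*$.} On $(0,\sqrt a\,]$, the increasing part of $\theta$ covers $(0,\alpha]$. The decreasing part and $\tilde\theta-2\pi$ cover $(-2\pi,\alpha]$. The maximum is nondegenerate, so $n_1=P+2j_\alpha$. Also $n_0=2$.
\item \emph{Rotational, $c\le c_*$.} Now $\theta$ decreases, and with $\tilde\theta-2\pi$ it covers $(-2\pi,0)$. Thus $n_1=P-1$. If $c<c_*$, then $n_0=2$. If $c=c_*$, then $\theta$ vanishes to third order at $0$ and $n_0=4$.
\item \emph{Librational.} Here $n_1=0$. For odd $P$, $D(0)=-2$ and $n_0=0$. For even $P$, $D(0)=0$ and $D\ge1-\cos(Pc\ell\omega)$ for small real $\omega$, so $n_0=2$.
\end{enumerate}
In each case (\ref{cnt}) equals $2(j_\beta-j_\alpha-1)+\iota$.

This number is nonnegative for all $P$, which forces $\beta\ge\alpha$ for all $c>1$. For fixed $E$, the difference $\beta-\alpha$ is a minimum of affine functions of $c$ whose slopes have a positive lower bound. It is therefore strictly increasing in $c$, and so $\beta>\alpha$. It follows that $j_\beta-j_\alpha-1=\#((\alpha,\beta)\cap\Lambda)$.
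\end{proof}

\section{The Lax problem}\label{seclax}

From now on $P$ is even if $f$ is librational. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, $p=u_x+v$, and $\Gamma(u)=\sigma_3\cos u+\sigma_1\sin u$. Equation (\ref{SG}) is the compatibility condition of $\chi_x=X\chi$ and $\chi_t=Y\chi$ \cite{AKNS}, where
\beq
X=-\tfrac i4\left(\zeta\sigma_3+p\sigma_2-\zeta^{-1}\Gamma(u)\right),\qquad
Y=-\tfrac i4\left(\zeta\sigma_3+p\sigma_2+\zeta^{-1}\Gamma(u)\right). \label{lax}
\eeq
Our $\zeta$ is twice that of \cite{DMS}.

For $U\in\Phi+\cH$, let $M(x,\zeta;U)$ be the transfer matrix of $\chi_x=X\chi$ from $x$ to $x+L$. Put $\Delta=\frac12\tr M$ and $N=M-\Delta I$. These are analytic in $U$ and in $\zeta\ne0$, and
\beq N_x=[X,N],\qquad N^2=(\Delta^2-1)I. \label{Neq}\eeq
The function $\Delta(\zeta;U)$ is independent of $x$, invariant under translations of $U$, and conserved by the flow. Conservation follows from (\ref{lax}) for smooth solutions, and by continuity for all others. For real $\zeta$, $M$ is in $SU(2)$. For imaginary $\zeta$, $M$ is real.

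At the wave, let
\beq Q=Y+cX=-\tfrac i4\left((1+c)\zeta\sigma_3+(1-c^2)f'\sigma_2+(1-c)\zeta^{-1}\Gamma(f)\right). \label{Q}\eeq
Then $Q_z=[X,Q]$. If $\Psi_z=X\Psi$ and $\Psi(0,\zeta)=I$, then
\beq \Psi(x-ct,\zeta)\,e^{tQ(0,\zeta)} \label{fund}\eeq
is a fundamental solution of both Lax equations. By (\ref{pend}), $Q^2=\Omega^2I$ with $\Omega$ independent of $z$. Writing $2\Omega=ig\omega$ and $\xi=(1+c)\zeta/g$, we have
\beq 4(\omega^2-a)=(\xi+\xi^{-1})^2,\qquad 4(\omega^2-a-1)=(\xi-\xi^{-1})^2. \label{xi}\eeq
Thus $\omega^2\ge a+1$ exactly for real $\zeta$, and $\omega^2\le a$ exactly for imaginary $\zeta$. The derivative of $\omega^2$ in $\zeta$ vanishes only where $\omega^2\in\{a,a+1\}$. In particular, the zeros of $\Omega^2$ are simple.

The matrix $Q$ is $L$-periodic, so it commutes with $M$. It never vanishes, because it solves a linear equation and $f'\not\equiv0$. Hence
\beq N(x,\zeta;\Phi)=S(\zeta)Q(x,\zeta),\qquad \Delta^2-1=S^2\Omega^2, \label{S}\eeq
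for a scalar function $S$ which is holomorphic for $\zeta\ne0$. When no argument $U$ is shown, we evaluate at $\Phi$.

A dot denotes the derivative at $\Phi$ in a direction $V=(w_1,w_2)\in\cH$. Variation of constants gives $\dot\Delta=\frac12S\int_0^L\tr(Q\dot X)\,dx$. Using (\ref{pend}) and integrating by parts, we find
\beq
\dot\Delta=-\frac{(1-c^2)S}{16}\int_0^Lf'(w_2-cw_1')\,dx,\qquad
\dot H=-c\int_0^Lf'(w_2-cw_1')\,dx. \label{var}
\eeq
The same formula with $X_\zeta$ in place of $\dot X$ gives
\beq \Delta'=-\frac{L}{16\zeta}SR,\qquad R(\zeta)=(1+c)\zeta^2+2\langle\cos f\rangle+(1-c)\zeta^{-2}. \label{R}\eeq

We also need the behavior for large and small $\zeta$. As $\zeta\to\infty$,
\beq
M,\ \dot M=O\big(e^{L|\mathrm{Im}\,\zeta|/4}\big),\qquad
\Delta=\cos(L\zeta/4)+O\big(|\zeta|^{-1}e^{L|\mathrm{Im}\,\zeta|/4}\big). \label{asym}
\eeq
These are the usual Zakharov--Shabat estimates. The first follows from Gronwall's inequality and variation of constants. The second follows from one integration by parts in the Volterra equation, since $p\sigma_2$ is smooth and off-diagonal. In particular $S\not\equiv0$. The gauge transformation $G=e^{-iu(x)\sigma_2/2}$ gives
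\beq M(x,\zeta;u,v)=\pm\,G\,M(x,-1/\zeta;-u,v)\,G^{-1}. \label{gauge}\eeq
So (\ref{asym}) also holds as $\zeta\to0$, with $1/\zeta$ in place of $\zeta$ on the right-hand sides and up to the sign of $\Delta$.

\section{The squared eigenfunction connection}\label{secsq}

We now locate the zeros of $S$. Differentiating (\ref{S}) and using (\ref{R}),
\beq 2\Omega^2S'+(\Omega^2)'S=-\frac{L}{8\zeta}\,\Delta R. \label{ode}\eeq
Since $\Delta=\pm1$ wherever $S\Omega=0$, this has two consequences.
\begin{itemize}
\item[(Z1)] At a zero of $\Omega^2$, $S$ vanishes if and only if $R$ does.
\item[(Z2)] At a zero of $S$ with $\Omega\ne0$, the order of $S$ is one more than the order of $R$.
\end{itemize}
From (\ref{qdef}) and (\ref{xi}), $sR=c(\xi^2-\xi^{-2})-4(\omega^2-b)$. Therefore $R=0$ implies $\Pi(\omega^2)=0$. For $c>1$, the function $R$ has two simple real zeros $\pm\zeta_t$ and two simple imaginary zeros $\pm\zeta_p$. By (\ref{xi}), $\omega^2=\nu_+$ at $\pm\zeta_t$ and $\omega^2=\nu_-$ at $\pm\zeta_p$.

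Suppose $\Omega\ne0$, and let $\varphi\ne0$ satisfy $\varphi_z=X\varphi$ and $Q\varphi=\Omega\varphi$. Then $\varphi(z+L)=\varrho\varphi(z)$, where $\varrho^{\pm1}=\Delta\pm S\Omega$. By the squared eigenfunction connection \cite[Theorem 5.1]{DMS},
\beq W=\varphi_1^2+\varphi_2^2 \label{W}\eeq
solves (\ref{eig}) with $\lambda=2\Omega$. It satisfies $W(z+L)=\varrho^2W(z)$. Moreover $W\not\equiv0$. Otherwise one of $(1,\pm i)^T$ would be an eigenvector of $Q$ for all $z$. This would give $(1+c)\zeta^2+(1-c)e^{\pm if}\equiv0$, although $f$ is not constant.

\begin{lemma}\label{thresh}
Let $c>1$. Then $S(\pm\zeta_t)=0$ if and only if $\beta\in\Lambda$. If $f$ is rotational and $c\ge c_*$, then $S(\pm\zeta_p)=0$ if and only if $\alpha\in\Lambda$.
\end{lemma}

\begin{proof}
If $f$ is rotational and $c=c_*$, then $\alpha=0$ and $\Omega(\pm\zeta_p)=0$. So $S(\pm\zeta_p)=0$ by (Z1).

At each of the other points in question, $\omega^2$ is positive and interior to $\Sigma$. Choose the branch with $\omega>0$ there, and use $\omega$ as a local coordinate. By (\ref{scott}), (\ref{W}) and analyticity, either $\varrho^2=e^{iP\theta}$ or $\varrho^2=e^{iP\tilde\theta}$ in a neighborhood. Since $\Delta'=S\Omega\varrho'/\varrho$, equation (\ref{R}) gives $\varrho'/\varrho=-LR/(16\zeta\Omega)$. This vanishes at the point, whereas $\tilde\theta'>0$. Hence $\varrho^2=e^{iP\theta}$. The claim follows, because $S=0$ is equivalent to $\varrho^2=1$.
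\end{proof}

For superluminal waves define
\beq \cI=\begin{cases}(\alpha,\beta),&f\text{ librational},\\ [\alpha,\beta),&f\text{ rotational}.\end{cases} \label{I}\eeq
We call $f$ \emph{admissible} if it is subluminal rotational, or if it is superluminal with $\cI\cap\Lambda=\emptyset$. For admissible $f$, let $\gamma=1/2$ if $c>1$ and $\beta\in\Lambda$, and let $\gamma=1$ otherwise.

\begin{lemma}\label{zeros}
Let $f$ be admissible. Each zero of $S$ is of one of three types:
\begin{itemize}
\item[(a)] real and simple;
\item[(b)] imaginary and simple, with $\Omega^2<0$;
\item[(c)] equal to $\pm\zeta_t$ and double.
\end{itemize}
Type (c) occurs if and only if $\gamma=1/2$.
\end{lemma}

\begin{proof}
An admissible superluminal rotational wave has $\alpha\neq0$, and hence $c>c_*$. By Section~\ref{seccount}, all admissible waves are spectrally stable. Let $S(\zeta)=0$. Either $\omega=0$, or (\ref{W}) is a periodic eigenfunction. In both cases $\omega$ is real and $\omega^2\in\Sigma$.

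If $R(\zeta)\ne0$, then $\omega\ne0$ by (Z1), and the zero is simple by (Z2). Either $\omega^2\ge a+1$ or $0<\omega^2\le a$. This gives (a) or (b).

If $R(\zeta)=0$, then $\Pi(\omega^2)=0$. This is impossible for a subluminal rotational wave, since on $\Sigma$
\[ \Pi(\nu)\le(\nu-a)(\nu-a-1)-(\nu-b)^2=(2b-2a-1)\nu+a(a+1)-b^2<0 \]
by (\ref{bineq}). So $c>1$. If $\zeta=\pm\zeta_p$, then $\nu_-\ge0$, so $f$ is rotational with $c\ge c_*$. Lemma~\ref{thresh} gives $\alpha\in\Lambda$, which is excluded. Thus $\zeta=\pm\zeta_t$, and Lemma~\ref{thresh} and (Z2) complete the proof.
\end{proof}

\section{Orbital stability}\label{secstab}

\subsection{The stability estimate}

We first show that conservation of $\Delta$ controls the whole matrix $N$ at each zero of $S$.

\begin{lemma}\label{local}
Let $f$ be admissible, let $\zeta_0$ be a zero of $S$, and fix $x$. Let $U_0$ and $U_1$ be sufficiently close to $\Phi$, with $\Delta(\cdot;U_0)=\Delta(\cdot;U_1)$. Put $\delta=\|U_0-\Phi\|$ and $N_j(\zeta)=N(x,\zeta;U_j)$. Then $\|N_1(\zeta_0)\|\le C\delta$. If $\zeta_0$ is of type (c), then also $\|N_1'(\zeta_0)\|\le C\delta^{1/2}$.
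\end{lemma}

\begin{proof}
For real $\zeta$, $N_j$ is traceless and skew-Hermitian, so its operator norm is $(1-\Delta^2)^{1/2}$. Near a real zero $\zeta_0$, therefore,
\beq \|N_1(\zeta)\|=\|N_0(\zeta)\|\le C(|S(\zeta)|+\delta),\qquad\zeta\in\mathbb R. \label{unit}\eeq
This proves the first bound for types (a) and (c). For type (c) it also gives $N_1(\zeta_0+\delta^{1/2})=O(\delta)$. As $N_1''$ is bounded, Taylor's formula gives the second bound.

For type (b), write $\zeta=i\eta$. On real traceless matrices, the form $(A,B)=\frac12\tr AB$ has signature $(+,+,-)$. Let $A=N_1$ and $B=\partial_\eta N_1$, evaluated at $\zeta_0$. By (\ref{Neq}), $(N_1,N_1)=(N_0,N_0)$ for all $\eta$. Since $N_0(\zeta_0)=O(\delta)$,
\[ (A,A)=O(\delta^2),\qquad (A,B)=O(\delta). \]
The matrix $B$ is close to $B_0=(\partial_\eta S)Q$, and $(B_0,B_0)=(\partial_\eta S)^2\Omega^2<0$. For such $B$, the quadratic form $(A,A)+2(A,B)^2/|(B,B)|$ is uniformly positive definite in $A$. Hence $A=O(\delta)$.
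\end{proof}

Next we show that, to first order, these values determine the perturbation up to translation. Dividing a monodromy matrix by a scalar function to obtain a Laurent polynomial is a standard device of finite-gap theory; see for example \cite{Hitchin}. We apply it to the variation of the monodromy matrix.

\begin{lemma}\label{rigid}
Let $V\in\cH$. Suppose that $\dot\Delta\equiv0$, and that $\dot N(x,\cdot)/S$ is holomorphic on $\mathbb C\setminus\{0\}$ for every $x$. Then $V$ is a multiple of $\Phi'$.
\end{lemma}

\begin{proof}
Let $r_j=2\pi(2j+1)/L$. For large $j$, (\ref{S}) and (\ref{asym}) give $|S\Omega|\ge C^{-1}e^{L|\mathrm{Im}\,\zeta|/4}$ on $|\zeta|=r_j$. So $\dot N/S=O(|\zeta|)$ on these circles. By (\ref{gauge}), $\dot N/S=O(|\zeta|^{-1})$ on $|\zeta|=1/r_j$. Thus its Laurent series contains only the powers $\zeta$, $1$ and $\zeta^{-1}$. The coefficients are contour integrals, and are absolutely continuous in $x$.

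Identify a vector $\bv r\in\mathbb C^3$ with the matrix $-\frac i4\,\bv r\cdot(\sigma_1,\sigma_2,\sigma_3)$. The commutator becomes half the cross product. Let $\bv n=\bv e_1\sin f+\bv e_3\cos f$, $\bv m=\bv e_2\times\bv n$ and $\dot p=w_1'+w_2$. The matrices $X$, $\dot X$, $Q$ and $\dot N/S$ correspond to
\begin{align*}
\bv X&=\zeta\bv e_3+(1-c)f'\bv e_2-\zeta^{-1}\bv n, & \dot{\bv X}&=\dot p\,\bv e_2-\zeta^{-1}w_1\bv m,\\
\bv Q&=(1+c)\zeta\bv e_3+(1-c^2)f'\bv e_2+(1-c)\zeta^{-1}\bv n, & \bv r&=\zeta\bv r_1+\bv r_0+\zeta^{-1}\bv r_{-1}.
\end{align*}
Differentiating (\ref{Neq}) in the direction $V$ gives
\beq 2\bv r_x=\bv X\times\bv r+\dot{\bv X}\times\bv Q,\qquad \bv Q\cdot\bv r=0. \label{killing}\eeq
We compare the coefficients of $\zeta^2$, $\zeta$ and $\zeta^{-2}$ in both equations. In turn they give
\[ \bv r_1=0,\qquad \bv r_0=(1+c)\dot p\,\bv e_2,\qquad \bv r_{-1}=(1-c)w_1\bv m. \]
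In the first equation, the $\bv m$-component of the coefficient of $\zeta^{-1}$ now reads $2(1-c)w_1'=2\dot p$. So $w_2=-cw_1'$. Also $w_1\in C^1$, because $\bv r_0$ is continuous. The constant term of the second equation is
\[ 0=-(1-c^2)w_1\sin f+(1-c^2)^2f'w_1'=(1-c^2)^2(f'w_1'-f''w_1). \]
The zeros of $f'$ are simple, so $w_1$ is a constant multiple of $f'$. Hence $V$ is a multiple of $\Phi'=(f',-cf'')$.
\end{proof}

\begin{thm}\label{stable}
Let $f$ be admissible. There are $\delta_0,C>0$ such that every solution with $d(U(0))\le\delta_0$ satisfies
\beq \sup_{t\in\mathbb R}d(U(t))\le C\,d(U(0))^\gamma. \label{est}\eeq
\end{thm}

\begin{proof}
The function $d(U(t))$ is continuous in $t$. It therefore suffices to find $\epsilon_0,C>0$ such that $d(U(t))\le\epsilon_0$ implies $d(U(t))\le Cd(U(0))^\gamma$.

Suppose that there are no such constants. Translating the initial and final states separately, we obtain states $U_{0,n}$ and $U_{1,n}$ with the same $\Delta$ and the same $H$, such that
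\[ \|U_{0,n}-\Phi\|=\delta_n,\qquad U_{1,n}=\Phi+\epsilon_nV_n,\qquad \|V_n\|=1,\qquad V_n\perp\Phi', \]
where $\epsilon_n\to0$ and $\delta_n^\gamma/\epsilon_n\to0$. Along a subsequence, $V_n$ converges weakly to some $V\perp\Phi'$.

For fixed $x$ and $\zeta$, the quotient $(N(x,\zeta;U_{1,n})-N(x,\zeta;\Phi))/\epsilon_n$ converges to the variation $\dot N$ in the direction $V$. The same holds for $\partial_\zeta N$ and for $\Delta$. Since $\Delta(\zeta;U_{1,n})=\Delta(\zeta;\Phi)+O(\delta_n)$, we get $\dot\Delta\equiv0$. By Lemmas~\ref{zeros} and \ref{local}, $\dot N$ vanishes at each zero of $S$ to at least the order of that zero. Each zero is treated separately here, so no uniformity over the zeros is needed. Lemma~\ref{rigid} now gives $V=0$.

Choose a real $\zeta_1$ with $S(\zeta_1)\ne0$. By (\ref{var}), $\Phi$ is a critical point of the conserved quantity
\[ \mathcal G(U)=H(U)-\frac{16c}{(1-c^2)S(\zeta_1)}\,\Delta(\zeta_1;U). \]
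Write $V_n=(w_{1,n},w_{2,n})$. Since $V_n\rightharpoonup0$, we have $w_{1,n}\to0$ uniformly. The second variation of $H$ in the direction $V_n$ is
\[ \int_0^L\left((w_{1,n}')^2+w_{2,n}^2+w_{1,n}^2\cos f\right)dx=1+o(1). \]
The second variation of $\Delta(\zeta_1;\cdot)$ has two parts. One is a single integral of size $O(\|w_{1,n}\|_\infty^2)$. The other is a double integral, with a fixed bounded kernel, which is quadratic in $\dot X$. This second part is a compact quadratic form on $L^2$, so both parts tend to zero. Consequently
\[ \tfrac12\epsilon_n^2(1+o(1))=\mathcal G(U_{1,n})-\mathcal G(\Phi)=\mathcal G(U_{0,n})-\mathcal G(\Phi)=O(\delta_n^2). \]
This contradicts $\delta_n/\epsilon_n\to0$.
\end{proof}

\subsection{Optimality of the exponent}

Taking $t=0$ shows that $\gamma=1$ cannot be improved. The exponent $\gamma=1/2$ is optimal as well.

\begin{thm}\label{sharp}
Let $f$ be admissible with $\gamma=1/2$. There are a smooth $V\in\cH$ and $C>0$ such that, for all small $\delta>0$, the solution with $U(0)=\Phi+\delta V$ satisfies $\sup_{t\ge0}d(U(t))\ge\delta^{1/2}/C$.
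\end{thm}

\begin{proof}
Near $\zeta_t$, let $e(\zeta)$ be a holomorphic eigenvector of $Q_0=Q(0,\zeta)$ with eigenvalue $\Omega$. Define $F(A)=\det(e,Ae)$. Then
\[ F(I)=F(Q_0)=0,\qquad F(e^{Q_0}Ae^{-Q_0})=e^{-2\Omega}F(A). \]
At $\zeta_t$ we have $M=\pm I$. For $V=(0,w_2)$, variation of constants gives $F(\dot N(0,\zeta_t))=\pm\frac14\int_0^Lw_2W\,dx$, with $W$ as in (\ref{W}) and $\varphi=\Psi e$. Fix a smooth real $w_2$ of norm one for which this integral is nonzero.

Let $\epsilon=\max(\delta,\sup_{t\ge0}d(U(t)))$, which is small by Theorem~\ref{stable}. For integers $j\ge0$, choose $x_j$ such that $U_j=U(\cdot+x_j,j)$ is within $\epsilon$ of $\Phi$, with $x_0=0$. Since the flow is Lipschitz, $U(\cdot+x_j+c,j+1)$ is within $C\epsilon$ of $\Phi$. We may therefore arrange that $x_{j+1}-x_j=c+O(\epsilon)$.

Let $B_j(\zeta)$ be the transfer matrix of the Lax pair from $(x_j,j)$ to $(x_{j+1},j+1)$. It is unitary for real $\zeta$. We compute it along the two segments meeting at $(x_j,j+1)$, and compare with the wave $f(x-x_j-c(t-j))$. The coefficients differ by $O(\epsilon)$ in $L^1$ on both segments. For $p$ on the first segment, this follows by integrating $(\partial_t-\partial_x)p=-\sin u$ along characteristics. By (\ref{fund}), $B_j=e^{Q_0}+O(\epsilon)$, uniformly in $j$.

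Put $N_j=N(0,\zeta;U_j)$ and $F_j(\zeta)=F(N_j)$, so that $N_{j+1}=B_jN_jB_j^{-1}$. Let $\zeta_*=\zeta_t+\delta^{1/2}$. At both $\zeta_t$ and $\zeta_*$, (\ref{unit}) gives $N_j=O(\delta)$. At these two points, $F_{j+1}=e^{-2\Omega}F_j+O(\epsilon\delta)$ with $\Omega$ imaginary, and hence
\[ F_j=e^{-2j\Omega}F_0+O(j\epsilon\delta). \]
On the other hand, each $F_j$ is holomorphic and $O(\epsilon)$ in a fixed disk about $\zeta_t$, because $F(SQ_0)=0$. Cauchy's estimate gives $F_j(\zeta_*)-F_j(\zeta_t)=O(\epsilon\delta^{1/2})$. Combining the two estimates,
\[ \left|e^{-2j\Omega(\zeta_*)}-e^{-2j\Omega(\zeta_t)}\right|\,|F_0(\zeta_t)|\le C\epsilon\,(\delta^{1/2}+j\delta). \]
Since $\nu_+>a+1$, we have $\Omega'(\zeta_t)\ne0$. So the first factor exceeds one for some $j=O(\delta^{-1/2})$. Also $|F_0(\zeta_t)|\ge\delta/C$ by the choice of $V$. Thus $\epsilon\ge\delta^{1/2}/C$, which proves the claim for small $\delta$.
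\end{proof}

\section{Orbital instability}\label{secinst}

A solution with $d(U(t))=0$ at one time is stationary in the moving frame. To prove orbital instability, it is therefore enough to find a solution which is not stationary in that frame and satisfies $d(U(t))\to0$ as $t\to-\infty$.

\subsection{Spectrally unstable solutions}

The following lemma is a standard unstable manifold argument.

\begin{lemma}\label{expo}
A spectrally unstable wave is orbitally unstable.
\end{lemma}

\begin{proof}
Replacing $\cos f$ by $1$ makes $\cL$ skew-adjoint on $\cH$, and the difference is compact. So $e^{t\cL}$ has essential growth bound zero \cite[Section IV.2]{EN}. Hence there is an eigenvalue $\lambda$ of maximal real part $\lambda_r>0$, and $\|e^{t\cL}\|\le Ce^{3\lambda_rt/2}$ for $t\ge0$. Let $V_0$ be an eigenvector for $\lambda$.

In the moving frame, a perturbation satisfies $V_t=\cL V+\mathcal N(V)$. Here $\mathcal N(0)=0$, and $\mathcal N$ has Lipschitz constant $O(\rho)$ on the ball of radius $\rho$. For $t_0$ sufficiently negative, the equation
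\[ V(t)=\mathrm{Re}\,(e^{\lambda t}V_0)+\int_{-\infty}^te^{(t-\tau)\cL}\mathcal N(V(\tau))\,d\tau \]
is solved by contraction in the norm $\sup_{t\le t_0}e^{-\lambda_rt}\|V(t)\|$. The integral is $O(e^{2\lambda_rt})$. Thus $V$ is nonzero and tends to zero as $t\to-\infty$.
\end{proof}

\subsection{Superluminal rotational solutions with $\alpha\in\Lambda$}

We use the classical B\"acklund transformation and a confluent form of Bianchi's superposition formula. Let $\zeta=i\eta$ with $\eta>0$, so that (\ref{lax}) is real.

\begin{lemma}\label{BT}
Let $u$ be a smooth solution of (\ref{SG}). Let $\chi\neq0$ be a real solution of the Lax pair, and let $\phi$ be a continuous polar angle of $\chi$. Then $u-4\phi$ solves (\ref{SG}). If $\chi$ depends smoothly on $\eta$, then so does
\[ u+4\arctan h,\qquad h=2\eta\phi_\eta=\frac{2\eta\det(\chi,\chi_\eta)}{|\chi|^2}, \]
and this function also solves (\ref{SG}).
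\end{lemma}

\begin{proof}
Let $\partial_\pm=\partial_x\pm\partial_t$, $A=2\phi$ and $B=u-2\phi$. From (\ref{lax}),
\beq \partial_+B=\eta\sin A,\qquad \partial_-A=\eta^{-1}\sin B. \label{AB}\eeq
For any solution of (\ref{AB}), cross differentiation gives $\partial_+\partial_-(B\pm A)=\sin(B\pm A)$, which is (\ref{SG}). This proves the first claim.

Differentiating (\ref{AB}) in $\eta$ gives $\partial_+h=-\eta(\sin A+h\cos A)$ and $\partial_-h=-\eta^{-1}(\sin B+h\cos B)$. In terms of $\vartheta=2\arctan h$,
\[ \partial_+\vartheta=-\eta\left(\sin A+\sin(A+\vartheta)\right),\qquad \partial_-\vartheta=-\eta^{-1}\left(\sin B+\sin(B+\vartheta)\right). \]
So $(A+\vartheta,B+\vartheta)$ solves (\ref{AB}) with $-\eta$ in place of $\eta$. Hence $A+B+2\vartheta$ solves (\ref{SG}).
\end{proof}

\begin{thm}\label{homo}
Let $f$ be superluminal rotational, with $c\ge c_*$ and $\alpha\in\Lambda$. There is a smooth solution of (\ref{SG}) in $\Phi+\cH$ such that, for one choice of sign,
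\beq u(x,t)=f(x-ct)\pm2\pi\sgn t+O(|t|^{-1}),\qquad |t|\to\infty. \label{slip}\eeq
The error bound is uniform in $x$ and also holds for first derivatives. In particular, $f$ is orbitally unstable.
\end{thm}

\begin{proof}
Write $\zeta_p=i\eta_0$ with $\eta_0>0$, and let $Q_0=Q(0,i\eta)$. By Lemma~\ref{thresh}, $S(\zeta_p)=0$. We distinguish two cases.
\begin{enumerate}
\item Let $c>c_*$. Then $0<\nu_-<a$. Near $\eta_0$ we have $\Omega^2=-\varpi(\eta)^2$, with $\varpi>0$ and $\varpi'\ne0$. By (Z2) the zero of $S$ is double, so (\ref{S}) gives
\beq M=\pm I+O\left((\eta-\eta_0)^2\right). \label{double}\eeq
Fix a real vector $e\ne0$, and let $\varphi=\Psi e$ and $\tilde\varphi=\Psi Q_0e/\varpi$. Their determinant is independent of $z$, and it is nonzero because $Q_0$ has no real eigenvector. By (\ref{fund}),
\[ \chi=\varphi\cos\varpi t+\tilde\varphi\sin\varpi t \]
solves the Lax pair. By (\ref{double}), at $\eta_0$ the functions $\varphi$, $\tilde\varphi$, $\varphi_\eta$, $\tilde\varphi_\eta$ are either all $L$-periodic or all $L$-antiperiodic. At $\eta_0$ we therefore have
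\[ h=th_1+h_0,\qquad h_1=\frac{2\eta_0\varpi'\det(\varphi,\tilde\varphi)}{|\chi|^2}, \]
where $h_0$ and $h_1$ are smooth, $L$-periodic in $z$ and periodic in $t$. Moreover $h_1$ never vanishes. Thus $1/h$ and its derivatives are $O(|t|^{-1})$, and $u=f+4\arctan h$ satisfies (\ref{slip}).

\item Let $c=c_*$. At $\eta_0$ we have $M=\pm I$, and $Q_0$ is nilpotent and nonzero. Choose a real $e$ with $Q_0e\ne0$, and let $\varphi=\Psi e$ and $\tilde\varphi=\Psi Q_0e$. These are linearly independent, and they are both $L$-periodic or both $L$-antiperiodic. By (\ref{fund}), $\chi=\varphi+t\tilde\varphi$ and $-\tilde\varphi$ solve the Lax pair. Choose their angles $\phi$ and $\phi_-$ so that $\phi\to\phi_-$ as $t\to-\infty$. Then $\phi-\phi_-$ is $L$-periodic, and $\phi\to\phi_-\pm\pi$ as $t\to+\infty$. Both limits are approached at rate $O(|t|^{-1})$, with derivatives.

By Lemma~\ref{BT}, $\hat f=f-4\phi_-$ is a traveling wave of speed $c$. For $A=2\phi_-$ and $B=f-A$, equation (\ref{AB}) gives $(1-c^2)A'B'=\sin A\sin B$. This identity says that $f=B+A$ and $\hat f=B-A$ have the same value of $E$ in (\ref{pend}). Hence $\hat f$ is a translate of $f$ or of $-f$. After a translation and possibly a change of sign, the solution $f-4\phi$ satisfies (\ref{slip}).
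\end{enumerate}
The functions $f\pm2\pi$ are translates of $f$, so $d(U(t))\to0$ as $t\to-\infty$. The two limits in (\ref{slip}) differ, so the solution is not stationary in the moving frame.
\end{proof}

Transformations at the zeros of $\Omega^2$, as in the second case, were used by Pelinovsky and White \cite{PW} to construct algebraically localized solutions on the line. The condition $c=c_*$ is what makes our solution periodic in $x$. The instability in this case is analogous to that of degenerate solitary waves \cite{CP}.

\begin{cor}\label{examples}
Let $P\ge1$ and $j\ge0$ be integers, let $n=P+2j$, and let $E\ge(n+2)^2/(2n+2)$. There is exactly one $c\ge c_*$ with $\alpha=2\pi j/P$. The corresponding wave is spectrally stable and orbitally unstable with respect to perturbations of period $PT$.
\end{cor}

\begin{proof}
For $c\ge c_*$, the maximum $\alpha$ increases continuously and strictly from $0$ to $\infty$. This gives the speed. Evaluating $\theta$ at the two ends of the gap, we find $\alpha+\pi\ge2ck'\cK$ and $\beta+\pi\le2c\cK$. The hypothesis on $E$ is equivalent to $k'\ge n/(n+2)$. Since $\alpha+\pi=\pi n/P$,
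\[ \beta+\pi\le\frac{\alpha+\pi}{k'}\le\frac{\pi(n+2)}{P}. \]
So $\beta\le\alpha+2\pi/P$, and $(\alpha,\beta)\cap\Lambda=\emptyset$. Now apply Theorems~\ref{count} and \ref{homo}.
\end{proof}

For instance, every wave with $E\ge9/4$ and $c=\cE/(k'\cK)$ is spectrally stable but nonlinearly unstable with respect to co-periodic perturbations.

\subsection{The classification}

\begin{thm}\label{main}
Let $f$ be an elliptic solution of (\ref{SG}). Consider perturbations in $H^1\times L^2$ of period $PT$, with $P$ even if $f$ is librational.
\begin{itemize}
\item If $f$ is superluminal, it is orbitally stable if and only if the interval $\cI$ given by (\ref{ab}) and (\ref{I}) contains no multiple of $2\pi/P$. In that case (\ref{est}) holds with $\gamma=1/2$ if $\beta$ is a multiple of $2\pi/P$, and with $\gamma=1$ otherwise. The exponent is optimal.
\item If $f$ is subluminal rotational, (\ref{est}) holds with $\gamma=1$.
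\item If $f$ is subluminal librational, it is orbitally unstable.
\end{itemize}
\end{thm}

\begin{proof}
The admissible waves are covered by Theorems~\ref{stable} and \ref{sharp}. By Section~\ref{seccount}, any other wave is either spectrally unstable, or superluminal rotational with $c\ge c_*$ and $\alpha\in\Lambda$. Lemma~\ref{expo} or Theorem~\ref{homo} applies.
\end{proof}

The stability statement extends to superluminal librational waves with $P$ odd. By Theorem~\ref{count}, spectral stability for $P$ and for $2P$ are both equivalent to $\beta\le-\pi+\pi/P$; the two conditions also coincide in \cite{DMS}. Such a wave is therefore orbitally stable for perturbations of period $2PT$, and these include the perturbations of period $PT$.

\section{Conclusion}

The numbers $\alpha$ and $\beta$ decide the nonlinear subharmonic stability of every superluminal elliptic solution of the sine-Gordon equation. Spectral stability implies orbital stability in the energy space, except for the rotational waves with $\alpha\in\Lambda$. The two kinds of threshold differ in where the degenerate point of the Lax spectrum lies. At $\beta\in\Lambda$ it is real, and unitarity of the monodromy matrix confines perturbations to size $\delta^{1/2}$. At $\alpha\in\Lambda$ it is imaginary, and a B\"acklund transformation produces a solution along which the field slips by $4\pi$.

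The constants in (\ref{est}) come from a compactness argument. They depend on the wave and on $P$, and we have not estimated them.

\end{document}
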